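\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ACD}{\mathcal{ACD}}
\newcommand{\PT}{\Par_{\ACD(\T)}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Branch}{\mathit{Branch}}

\title{A Short Proof of the Optimality of the\\ Alternating Cycle Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

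\begin{document}
\maketitle

\begin{abstract}
The alternating cycle decomposition of Casares, Colcombet and Fijalkow turns a Muller transition system into a parity one. They proved that no parity system with a locally bijective morphism to the original has fewer states or fewer priorities. We derive both bounds from one elementary lemma: nested loops through a common state lift to loops through a common state. The lemma assigns a state of the parity system to each branch of the decomposition by an explicit formula, and this assignment is injective.

We also give a short, separate proof of the later extension of the theorem to history-deterministic mappings.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Muller condition lists the sets of transitions that an accepting run may repeat forever. A parity condition gives each transition a number, its priority, and looks only at the least number that recurs. Algorithms for automata and games usually need the second form, and converting to it costs states. The classical conversions take a product with an automaton for the condition, obtained for instance from the appearance records of Gurevich and Harrington~\cite{GH} or from the trees of Zielonka~\cite{Zie}.

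Casares, Colcombet and Fijalkow~\cite{CCF} introduced the \emph{alternating cycle decomposition} (ACD), which also takes the graph of a Muller system $\T$ into account. From it they built a parity system $\PT$. Their main theorem says that, for every $\T$ whose states are accessible, $\PT$ has the least number of states and the least number of priorities among the parity systems with a locally bijective morphism to $\T$. The construction has since been implemented~\cite{CDMRS} and its complexity analysed~\cite{CM}.

We know of two earlier proofs. The one in~\cite{CCF} first adds self-loops to both systems, so that state counts add up along the decomposition. It then defines strongly connected components relative to a loop, proves that they exist and that those of siblings are disjoint, and counts their states by induction on the decomposition. Priorities are handled by another induction.

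The second proof, by Casares, Colcombet, Fijalkow and Lehtinen~\cite{CCFL}, is the simpler one conceptually. It attaches to each state of $\T$ a local Muller condition and an auxiliary automaton that reads cycles, and so reduces the theorem to the minimality of the Zielonka tree automaton. Among deterministic automata, that minimality is again proved by finding disjoint components and counting inductively. The same paper treats history-deterministic automata, using attractor decompositions of a game, and thereby extends the theorem to history-deterministic mappings.

\paragraph*{Contributions}
The statements below are known, and our contribution is their proof.
\begin{description}
\item[Both bounds from one lemma.]
A branch of the ACD is a chain of nested loops. We write down a path whose lift ends in a state where every loop of the chain lifts to a loop (Lemma~\ref{lem:chain}). One such state exhibits as many priorities as the branch has nodes (Proposition~\ref{prop:priorities}), and two branches cannot share such a state (Theorem~\ref{th:states}). The argument takes about a page. It needs no modification of the systems, no auxiliary automaton, no strongly connected components and no inductive count.

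\item[History-deterministic mappings.]
For the extension in~\cite{CCFL} we keep the inductive count, but replace attractor decompositions by the choice of a minimal family of subgraphs (Theorem~\ref{th:hd}). The main theorem does not depend on this part.
\end{description}

Several ingredients are borrowed. Alternating chains of loops go back to Wagner~\cite{Wag}. Based at one state, they are essentially the flowers that Niwi\'nski and Walukiewicz~\cite{NW} use to bound the number of priorities. Idempotent powers are a standard tool from finite semigroups~\cite{PP}, and nested pumping is a usual way to prove lower bounds on priorities; see~\cite{CLW} for a recent instance. The contradiction drawn from the union of two sibling loops is that of the disjointness lemma of~\cite{CCF}. What we add is the observation that a whole branch can be lifted at one state, after which this contradiction gives the number of states directly.

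\paragraph*{Organisation of this paper}
Section~\ref{sec:notations} fixes the vocabulary. Section~\ref{sec:acd} recalls the construction of~\cite{CCF} and checks that it is correct. The new proof is in Section~\ref{sec:optimality}, where a reader who knows the ACD can start. Section~\ref{sec:applications} contains two consequences for automata and the history-deterministic extension. No proof relies on an external result.

\section{Notations and definitions}\label{sec:notations}

\subsection{Transition systems and loops}

A \emph{transition system} is a finite directed graph with a non-empty set of initial states and an acceptance condition. Parallel edges are allowed, and every state has an outgoing edge. We write $|\T|$ for the number of states of $\T$. A \emph{run} is an infinite path from an initial state, and a state is \emph{accessible} if some run visits it.

For a path $w$, let $\Occ(w)$ be its set of edges and $\Inf(w)$ the set of edges it takes infinitely often. A \emph{closed path at $q$} is a non-empty finite path from $q$ to $q$, possibly with repetitions. A \emph{loop} is a set $\Occ(w)$ with $w$ a closed path. By rotating $w$, we may base it at any state of the loop. The union of two loops with a common state is a loop, and $\Inf(w)$ is a loop for every infinite path $w$.

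\subsection{Acceptance conditions}

The acceptance condition gives each loop a \emph{status}, accepting or rejecting. An infinite path $w$ has the status of $\Inf(w)$.
\begin{description}
\item[Muller.] A family $\F$ of sets of edges is given, and a loop is accepting if it belongs to $\F$. A Muller condition on colours takes this form once it is pulled back to the edges.
\item[Parity.] Each edge has a \emph{priority} in $\mathbb{N}$, and a loop is accepting if its least priority is even.
\end{description}
The least priority of a union is the least priority of one of its parts. Hence:

\begin{fact}\label{fact:union}
In a parity system, if two loops have a common state and the same status, their union has that status too.
\end{fact}

\subsection{Locally bijective morphisms}

A \emph{weak morphism} $\varphi\colon\Par\to\T$ sends states to states and edges to edges, respects sources and targets, and sends initial states to initial states. It is a \emph{morphism} if every run has the same status as its image. It is \emph{locally bijective} if it restricts to a bijection between the two sets of initial states and, for each state $p$, to a bijection from the edges leaving $p$ to the edges leaving $\varphi(p)$. In that case each path from $\varphi(p)$ is the image of exactly one path from $p$, its \emph{lift}. In particular, every accessible state of $\T$ has an accessible preimage.

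A loop through an accessible state equals $\Inf(w)$ for some run $w$. Hence:

\begin{fact}\label{fact:image}
If $\varphi$ is a morphism, a loop $L$ through an accessible state has the same status as the loop $\varphi(L)$.
\end{fact}

Automata and games are transition systems with labels (input letters, players), which morphisms must then preserve. We can ignore these labels: the construction below copies them, and the lower bounds hold whether or not $\varphi$ preserves them.

\section{From Muller to parity transition systems}\label{sec:acd}

The definitions and the correctness argument of this section are those of~\cite{CCF}, in lighter notation. Fix a Muller transition system $\T$.

\subsection{The alternating cycle decomposition}

\begin{definition}[Alternating cycle decomposition]
$\ACD(\T)$ is a forest in which each node $\tau$ is labelled by a loop $\nu(\tau)$. It has one root for each maximal loop of $\T$. A node $\tau$ has one child for each loop that is maximal among the loops contained in $\nu(\tau)$ whose status is opposite to that of $\nu(\tau)$. The children of a node are ordered from left to right in an arbitrary way.
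\end{definition}

\begin{fact}\label{fact:siblings}
The labels $\ell,\ell'$ of two distinct siblings have the same status. If they have a common state, the loop $\ell\cup\ell'$ has the opposite status.
\end{fact}
\begin{proof}
Both have the status opposite to that of their parent. Their union lies in the label of the parent and strictly contains $\ell$, so by the maximality of $\ell$ it cannot have the status of $\ell$.
\end{proof}

A state $q$ that lies on a loop lies on exactly one maximal loop. The nodes whose labels pass through $q$ therefore form a tree $t_q$. If $q$ lies on no loop, $t_q$ consists of one dummy node. A \emph{branch} of a tree is a path from its root to one of its leaves, and $\Branch(t_q)$ is the set of branches of $t_q$. A leaf of $t_q$ may have children in $\ACD(\T)$.

Let $h$ be the largest number of nodes on a branch of $\ACD(\T)$, and consider the trees that have such a branch. The decomposition is \emph{even} if the labels of their roots are all accepting, \emph{odd} if they are all rejecting, and \emph{ambiguous} otherwise.

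Nodes receive priorities as follows. A rejecting root has priority $1$. An accepting root has priority $2$ if the decomposition is odd, and $0$ otherwise. A child has the priority of its parent plus one. Thus $\nu(\tau)$ is accepting exactly when $\tau$ has even priority. A dummy node has priority $1$ if the decomposition is odd, and $0$ otherwise. All these priorities lie in
\begin{equation}\label{eq:range}
[0,h-1]\ \text{(even case)},\qquad [1,h]\ \text{(odd case)},\qquad [0,h]\ \text{(ambiguous case)}.
\end{equation}

\begin{example}\label{ex:acd}
Take an initial state $q$ with two self-loops $a,b$, a second state $r$, and edges $c\colon q\to r$ and $d\colon r\to q$. Let $\F=\{\{a,b\},\{c,d\}\}$. The only root is labelled $\{a,b,c,d\}$ and has children $\{a,b\}$ and $\{c,d\}$. The first of these has children $\{a\}$ and $\{b\}$. The decomposition is odd, with $h=3$. The tree $t_q$ has three branches and $t_r$ has one.
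\end{example}

\subsection{The ACD-transformation}

\begin{definition}[ACD-transformation]
The states of the parity system $\PT$ are the pairs $(q,\beta)$, where $q$ is a state of $\T$ and $\beta\in\Branch(t_q)$. A pair is initial if $q$ is initial and $\beta$ is leftmost. For each pair $(q,\beta)$ and each edge $e\colon q\to q'$ of $\T$ there is one edge $(q,\beta)\to(q',\beta')$, defined as follows.
\begin{itemize}
\item If $e$ lies on no loop, $\beta'$ is the leftmost branch of $t_{q'}$, and the edge has the priority of the root of $t_{q'}$.
\item Otherwise, let $\tau$ be the deepest node of $\beta$ with $e\in\nu(\tau)$, called the \emph{support}. It belongs to $t_{q'}$, and the edge has its priority. If $\tau$ is a leaf of $t_{q'}$, then $\beta'$ is the branch ending at $\tau$. If not, scan the children of $\tau$ cyclically from left to right, starting just after the child on $\beta$ (or at the leftmost child, if $\beta$ ends at $\tau$). Stop at the first child that belongs to $t_{q'}$, and let $\beta'$ be the leftmost branch of $t_{q'}$ through it.
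\end{itemize}
\end{definition}

In particular, $|\PT|=\sum_q|\Branch(t_q)|$.

\begin{proposition}[Correctness]\label{prop:correct}
The projection $\PT\to\T$ is a locally bijective morphism.
\end{proposition}
\begin{proof}
It is a locally bijective weak morphism by construction. Consider a run through states $(q_n,\beta_n)$, with image $e_0e_1\cdots$, and let $\ell=\Inf(e_0e_1\cdots)$. For large $n$ we have $e_n\in\ell$, so step $n$ has a support $\tau_n$, which lies on both $\beta_n$ and $\beta_{n+1}$.

Let $\tau$ have least depth among the supports that recur. After dropping a finite prefix, we may assume that every $e_n$ is in $\ell$, that no $\tau_n$ has smaller depth than $\tau$, and that $\tau_0=\tau$. By induction on $n$, the node $\tau$ lies on $\beta_n$, and $\tau_n$ is $\tau$ or a descendant of $\tau$. So $\ell\subseteq\nu(\tau)$, and the least recurring priority is that of $\tau$. The run thus has the status of $\nu(\tau)$.

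Suppose that $\ell$ has the opposite status. Then $\ell\subseteq\nu(\sigma)$ for some child $\sigma$ of $\tau$. This child belongs to every $t_{q_n}$, so every $\beta_n$ passes through some child $\sigma_n$ of $\tau$. If $\tau_n\neq\tau$, then $\sigma_{n+1}=\sigma_n$. If $\tau_n=\tau$, then $\sigma_n\neq\sigma$ because $e_n\in\nu(\sigma)$, and the scan that selects $\sigma_{n+1}$ stops at $\sigma$ at the latest. The number of steps from $\sigma_n$ to $\sigma$ in the cyclic order therefore never increases and decreases infinitely often, which is impossible.
\end{proof}

\section{Optimality of the transformation}\label{sec:optimality}

In this section $\T$ is a Muller transition system whose states are all accessible, $\Par$ is a parity transition system, and $\varphi\colon\Par\to\T$ is a locally bijective morphism.

\begin{lemma}[Lifting a chain of loops]\label{lem:chain}
Let $\ell_1\supseteq\dots\supseteq\ell_k$ be loops of $\T$ through a state $q$. There are an accessible state $p\in\varphi^{-1}(q)$ and loops $L_1,\dots,L_k$ through $p$ such that $\varphi(L_i)=\ell_i$ for every $i$.
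\end{lemma}
\begin{proof}
Let $X\neq\emptyset$ be the set of accessible states in $\varphi^{-1}(q)$. A closed path $w$ at $q$ acts on $X$: we write $x\cdot w$ for the end of the lift of $w$ from $x$. Let $N=|X|!$. Then $x\cdot w^Nw^N=x\cdot w^N$, since after $N$ iterations of $w$ the orbit of $x$ has entered a cycle, whose length divides $N$.

Choose closed paths $w_i$ at $q$ with $\Occ(w_i)=\ell_i$, and put
\[
u_k=w_k^{\,N},\qquad u_i=(w_i\,u_{i+1})^N\quad\text{for } i<k .
\]
As the loops are nested, $\Occ(u_i)=\ell_i$. Take any $x\in X$ and let $p=x\cdot u_1$. Each $u_i$ is a suffix of $u_1$, say $u_1=v\,u_i$, and is an $N$-th power. Therefore
\[
p\cdot u_i=(x\cdot v)\cdot u_iu_i=(x\cdot v)\cdot u_i=p .
\]
So the lift of $u_i$ from $p$ is a closed path, and we let $L_i$ be its set of edges.
\end{proof}

\begin{proposition}[Optimality of the number of priorities]\label{prop:priorities}
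$\Par$ uses at least as many priorities as $\PT$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:chain} to the labels $\ell_1\supseteq\dots\supseteq\ell_h$ of a branch of $\ACD(\T)$ with $h$ nodes, and to any state of $\ell_h$. The loop $L_i\cup\dots\cup L_h$ has image $\ell_i$. By Fact~\ref{fact:image}, its least priority $d_i$ is even exactly when $\ell_i$ is accepting. The sequence $d_1\le\dots\le d_h$ thus alternates in parity, so it consists of $h$ distinct priorities.

In the ambiguous case we obtain two such sets of $h$ priorities, one with an even minimum and one with an odd minimum. They differ, so their union has at least $h+1$ elements. In each case the bound matches~\eqref{eq:range}.
\end{proof}

\begin{theorem}[Optimality of the number of states]\label{th:states}
Every state $q$ of $\T$ satisfies $|\varphi^{-1}(q)|\ge|\Branch(t_q)|$. Consequently, $|\Par|\ge|\PT|$.
\end{theorem}
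\begin{proof}
If $q$ lies on no loop, then $t_q$ has one branch, and $q$ has a preimage. Otherwise, for each branch $\beta$ of $t_q$, let $p_\beta\in\varphi^{-1}(q)$ be a state given by Lemma~\ref{lem:chain} for the labels of $\beta$. We show that $\beta\mapsto p_\beta$ is injective.

Two distinct branches $\beta,\beta'$ pass through distinct siblings, with labels $\ell$ and $\ell'$. Suppose that $p_\beta=p_{\beta'}$. This state then lies on loops $L$ and $L'$ with images $\ell$ and $\ell'$. By Fact~\ref{fact:image}, $L$ and $L'$ have the common status of $\ell$ and $\ell'$, and by Fact~\ref{fact:union} so does $L\cup L'$. But its image $\ell\cup\ell'$ has the opposite status by Fact~\ref{fact:siblings}, which contradicts Fact~\ref{fact:image}.

Summing over $q$ gives the second statement.
\end{proof}

Together with Proposition~\ref{prop:correct}, these two bounds are the main theorem of~\cite{CCF}.

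\begin{example}
In Example~\ref{ex:acd}, the three branches of $t_q$ give the paths
\[
\bigl(abcd\,(ab\,a^N)^N\bigr)^N,\qquad
\bigl(abcd\,(ab\,b^N)^N\bigr)^N,\qquad
\bigl(abcd\,(cd)^N\bigr)^N .
\]
Whatever $\Par$ is, their lifts from the initial state end in three different states. Counting a preimage of $r$, we get $|\Par|\ge4$.
\end{example}

\section{Applications and an extension}\label{sec:applications}

\subsection{Deterministic automata}

Two further results of~\cite{CCF} follow at once. Deterministic automata are taken to be complete.

Let $\F$ be a family of non-empty subsets of a finite alphabet, and let $\T$ have one state, one self-loop for each letter, and condition $\F$. Then $\ACD(\T)$ is the Zielonka tree of $\F$. Consider a deterministic parity automaton that accepts exactly the words whose set of recurring letters is in $\F$. Sending each transition to its letter is a locally bijective morphism to $\T$. So the automaton has at least as many states as the tree has leaves, and at least as many priorities as the tree has levels.

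Next, let $\A$ be a deterministic Muller automaton whose states are accessible, and let $\B$ be any deterministic parity automaton for the same language. The product $\A\times\B$, with the priorities of $\B$, projects to $\A$ by a locally bijective morphism. So $\B$ uses at least as many priorities as $\Par_{\ACD(\A)}$.

\subsection{History-deterministic mappings}

Following~\cite{CCFL}, a weak morphism $\varphi\colon\Par\to\T$ is a \emph{history-deterministic mapping} if it sends accepting runs to accepting runs and has a \emph{sound resolver}. This is a strategy that receives a run of $\T$, first its initial state and then one edge at a time, and builds step by step a run of $\Par$ with that image. The run it builds must be accepting whenever the run it receives is.

\begin{theorem}[Casares, Colcombet, Fijalkow and Lehtinen]\label{th:hd}
Proposition~\ref{prop:priorities} and Theorem~\ref{th:states} remain true when $\varphi$ is only assumed to be a history-deterministic mapping.
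\end{theorem}

Discard the inaccessible states of $\Par$, which the resolver never visits. One half of Fact~\ref{fact:image} survives:
\begin{equation}\label{eq:half}
\text{every accepting loop of $\Par$ has an accepting image.}
\end{equation}
Call a loop or an infinite path of $\Par$ \emph{faithful} if it has the same status as its image. The runs built by the resolver are faithful, and faithfulness does not depend on a finite prefix. As in~\cite{CCF,CCFL}, we look for disjoint parts of $\Par$ that correspond to the children of a node. We find them with a variant of the letter game of~\cite{HP}. For a set of edges $S$, write $V(S)$ for the set of their endpoints.

\begin{definition}[Cover]
Let $\ell_1,\dots,\ell_k$ be loops of $\T$, and let $S_1,\dots,S_k$ be non-empty sets of edges of $\Par$ with $\varphi(S_i)\subseteq\ell_i$. Two players move in rounds on $\bigcup_iV(S_i)$. At a state $p$, Adam chooses an index $i$ with $p\in V(S_i)$ and an edge $e\in\ell_i$ leaving $\varphi(p)$. Eve answers with an edge $f\in S_i$ leaving $p$ such that $\varphi(f)=e$, and play moves to the target of $f$. Eve wins if she can always answer and her path is faithful.

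The tuple $(S_1,\dots,S_k)$ is a \emph{cover} of $(\ell_1,\dots,\ell_k)$ if Eve has a winning strategy from every state of $\bigcup_iV(S_i)$. Covers are ordered by componentwise inclusion. When $k=1$ we say that $S_1$ covers $\ell_1$.
\end{definition}

We use three simple properties.
\begin{enumerate}
\item[(C1)] \emph{In a cover, each $S_i$ covers $\ell_i$, and $\varphi(S_i)=\ell_i$.} Indeed, Adam may keep the index $i$ and follow any path in $\ell_i$.
\item[(C2)] \emph{Every loop $\ell$ has a cover.} Let $S$ consist of the edges of $\varphi^{-1}(\ell)$ that the resolver uses on some input. It is non-empty because $\ell$ is accessible. Each state of $V(S)$ ends a finite output of the resolver, and Eve wins by letting the resolver continue that output.
\item[(C3)] \emph{If $S$ covers $\ell$ and $\ell_1,\dots,\ell_k\subseteq\ell$, then $(\ell_1,\dots,\ell_k)$ has a minimal cover made of subsets of $S$.} The sets $S\cap\varphi^{-1}(\ell_i)$ are non-empty by (C1), and form a cover since Eve can ignore the indices. Take a minimal cover below this one.
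\end{enumerate}

\begin{lemma}[Minimal covers]\label{lem:minimal}
In a minimal cover $(S_1,\dots,S_k)$, each $S_i$ is a loop, and each connected component of $S_1\cup\dots\cup S_k$ is a faithful loop.
\end{lemma}
\begin{proof}
Every state of $V(S_i)$ has an outgoing edge in $S_i$. So a terminal strongly connected component of $S_i$ is a loop, and it contains every edge of $S_i$ that leaves one of its states. Replacing $S_i$ by this loop only removes choices from Adam, and Eve keeps all her answers to the remaining ones. By minimality, $S_i$ is this loop.

A connected component of the union is therefore a loop $C=\bigcup_{j\in J}S_j$, where $J$ is the set of all $j$ with $S_j\subseteq C$. Fix a winning strategy for Eve from a state of $C$. Record each round as the pair $(i,f)$, and call a finite play consistent with the strategy a \emph{history}. For a history $\pi$, let $R(\pi)$ be the set of rounds that occur after $\pi$ in some longer history. Choose $\pi$ so that $R=R(\pi)$ is minimal for inclusion. Then $R(\pi')=R$ for every history $\pi'$ extending $\pi$. So Adam can extend $\pi$ to an infinite play, won by Eve, whose recurring rounds are exactly those of $R$. It remains to show that $R=\{(j,f): j\in J,\ f\in S_j\}$, for then $C$ is the set of recurring edges of a faithful path.

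Let $K\subseteq J$ be the non-empty set of indices that occur in $R$. Let $W$ be the set of end states of $\pi$ and of the histories extending it. Put $S'_j=\{f:(j,f)\in R\}$ for $j\in K$, so that $V(S'_j)\subseteq W$, and put $S'_j=S_j$ for $j\notin K$. We claim that $(S'_1,\dots,S'_k)$ is a cover. From a state of $W$, Eve picks a history that extends $\pi$ and ends there, and continues it with her fixed strategy. All further rounds lie in $R$, so her answers are legal. From any other state, she follows a winning strategy of the original game until the play enters $W$, if it ever does, and then proceeds as above. Until then Adam can only choose indices outside $K$, for which nothing has changed. This proves the claim.

By minimality, $S'_j=S_j$ for all $j$. In particular $V(S_j)\subseteq W$ for $j\in K$. If some $S_i$ shares a state with such an $S_j$, Adam can choose $i$ after a history extending $\pi$, so $i\in K$. Since $C$ is connected, $K=J$.
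\end{proof}

\begin{lemma}[Disjoint covers]\label{lem:disjoint}
Suppose that $S$ covers $\nu(\tau)$, and let $\ell_1,\dots,\ell_k$ be the labels of the children of $\tau$. There are sets $S_1,\dots,S_k\subseteq S$ such that $S_i$ covers $\ell_i$ and the sets $V(S_i)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
If the $\ell_i$ are accepting, use (C3) to choose a minimal cover $S_i\subseteq S$ of each $\ell_i$ separately. By Lemma~\ref{lem:minimal}, each $S_i$ is an accepting loop. If two of them shared a state, their union would be accepting (Fact~\ref{fact:union}) and its image rejecting (Fact~\ref{fact:siblings}), contrary to~\eqref{eq:half}.

If the $\ell_i$ are rejecting, use (C3) to choose a minimal cover $(S_1,\dots,S_k)$ of the whole tuple. By (C1), $S_i$ covers $\ell_i$. The loops $S_i$ are rejecting by~\eqref{eq:half}, so every connected component of their union is rejecting by Fact~\ref{fact:union}. By Lemma~\ref{lem:minimal}, the image of such a component is a rejecting loop contained in $\nu(\tau)$. By the maximality of the $\ell_i$, it contains only one of them. Each component thus contains only one of the $S_i$.
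\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hd}]
For the priorities, use (C2) and (C3) to choose minimal covers $S_1\supseteq\dots\supseteq S_h$ of the successive labels of a branch with $h$ nodes. They are faithful loops by Lemma~\ref{lem:minimal}. Their least priorities form a non-decreasing sequence of alternating parity, whose first term is even exactly when the root is accepting. We conclude as in Proposition~\ref{prop:priorities}.

For the states, the resolver provides a preimage of every $q$, which suffices if $q$ lies on no loop. Otherwise, we claim that if $\tau\in t_q$ and $S$ covers $\nu(\tau)$, then $|V(S)\cap\varphi^{-1}(q)|$ is at least the number of branches of $t_q$ through $\tau$. If $\tau$ is a leaf of $t_q$, this holds because $\varphi(S)=\nu(\tau)$ passes through $q$. For the other nodes it follows by induction, applying Lemma~\ref{lem:disjoint} and summing over the children of $\tau$ in $t_q$. Applying the claim to the root, whose label has a cover by (C2), gives $|\varphi^{-1}(q)|\ge|\Branch(t_q)|$.
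\end{proof}

\section{Conclusions}\label{sec:conclusions}

The optimality of the ACD-transformation comes down to two properties of a parity system with a locally bijective morphism to $\T$. Since the system is finite, all the loops of a branch lift to loops through a single state. Since its condition is a parity condition, the loops of two siblings never do. The first property gives the number of priorities, and the two together give an injection from the states of $\PT$ into the states of the system. For history-deterministic mappings a rejecting loop may have an accepting image, and minimal covers supply the faithful loops needed to separate siblings.

\end{document}
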